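\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\off}{\textsf{off}}
\newcommand{\on}{\textsf{on}}
\newcommand{\rise}{\textsf{rise}}
\newcommand{\fall}[1]{\textsf{fall#1}}
\newcommand{\nto}{\overset{\neg}{\to}}

\title{The 2-Opt algorithm has exponential running time in the Euclidean plane for every pivot rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 2-Opt algorithm for the Traveling Salesman Problem shortens a tour by exchanging two edges at a time.
Englert, R\"oglin, and V\"ocking (SODA 2007) found point sets in the plane on which \emph{some} run of the algorithm is exponentially long.
Heimann, Hoang, and Hougardy (2026) found instances and initial tours for which \emph{every} run is exponentially long, but their edge weights are not geometric.
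We obtain both properties at once. There are sets of $O(n)$ points in the Euclidean plane with an initial tour from which 2-Opt needs at least $2^n$ iterations, whatever pivot rule it uses.
The same holds for every $L_p$ norm with $1<p<\infty$.
\end{abstract}

\section{Introduction}

In the Traveling Salesman Problem (TSP) one looks for a shortest tour through a given set of cities.
The $k$-Opt algorithm performs improving \emph{$k$-swaps}, that is, exchanges of at most $k$ edges that shorten the tour, until none is left.
A \emph{pivot rule} selects one of the improving swaps in each iteration.
The most basic case is $k=2$ with the cities being points in the Euclidean plane.

Two kinds of exponential lower bounds are known.
A problem has the \emph{is-exp} property if it admits exponentially long runs.
Chandra, Karloff, and Tovey~\cite{CKT} proved this for $k$-Opt, extending a construction of Lueker for $k=2$.
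Englert, R\"oglin, and V\"ocking~\cite{ERV} proved it for 2-Opt in the plane under the $L_p$ norms.
Such a bound leaves open whether a better pivot rule is always fast.

The \emph{all-exp} property excludes this. It asks for infinitely many instances with an initial tour from which every run is exponentially long.
Krentel~\cite{Kre} established it for very large $k$.
Heimann, Hoang, and Hougardy proved it for $k\ge5$~\cite{HHH24}, then for $k\ge3$~\cite{HHH26a}, and recently for $k=2$~\cite{HHH26b}.
These constructions choose the edge weights freely. Adding a constant makes the weights metric, but does not make them distances in the plane.

For 2-Opt the plane poses a particular obstacle. Any two crossing edges admit an improving 2-swap, and a pivot rule may take it at any moment.
Runs that use only such swaps have length $O(n^3)$~\cite{vLS}.
We show that the all-exp property holds nevertheless.

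\begin{theorem}\label{thm:main}
For every $p$ with $1<p<\infty$ there is a constant $C$ such that the following holds for all $n\ge1$.
There are at most $Cn$ points in the plane, with integer coordinates of at most $Cn$ bits, and a tour through them from which every run of 2-Opt under the $L_p$ norm takes at least $2^n$ iterations.
This remains true if the distances are rounded to integers.
In particular, Euclidean TSP/2-Opt in the plane has the all-exp property.
\end{theorem}

Our instance consists of $n$ nested levels, each a scaled copy of the previous one.
Whenever the input bit of a level changes, the level changes the input of the next level twice, and it waits for an answer each time.
This recursion is that of Michel and Scott~\cite{MS} and of~\cite{HHH26b}.
To realize it with distances, we carry bits along the tour in \emph{channels} (Section~\ref{sec:channels}) and let different parts of the tour interact in \emph{switches} (Section~\ref{sec:switches}).
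A switch creates a crossing when it moves. The effect of removing this crossing depends on the other crossings present.
We therefore arrange the switches so that the feasibility of 2-swaps enforces a safe order (Sections~\ref{sec:construction} and~\ref{sec:proof}).

Several further ideas come from earlier work.
Infeasible swaps are also used to exclude shortcuts in~\cite{HHH26b}.
Scaled copies of one gadget and reversible pairs of points appear in~\cite{ERV}.
Closely spaced points that force a path are familiar from the NP-hardness proof for Euclidean TSP~\cite{Pap}.
The logic of a level is modeled on the sequencing, call, and Muller C-elements of asynchronous circuits; see~\cite{vB}.
The proof does not rely on any of these results.

\section{Preliminaries}

\subsection{2-swaps in the plane}

We fix $p$, write $\|\cdot\|$ for the $L_p$ norm, and put $|xy|=\|x-y\|$.
For $u\neq0$ let $u^*$ be the gradient of the norm at $u$. For $p=2$ this is just $u/\|u\|$.
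We use three standard facts.
The triangle inequality is strict for non-collinear points.
We have $u^*\cdot v\le\|v\|$, with equality only if $v$ is a nonnegative multiple of $u$.
As $u$ turns once around the origin, $u^*$ runs once through the unit circle of the dual norm, which is strictly convex.

We allow a \emph{point at infinity} in a direction $u$ and define its distance from $x$ as $-u^*\cdot x$.
A strict inequality between the lengths before and after a swap remains valid when this point is replaced by a sufficiently distant point in nearly the same direction.

The \emph{detour} of a point $x$ from a segment $yz$ is $\Delta(x,yz)=|yx|+|xz|-|yz|$. It is positive unless $x$ lies on $yz$.
Two edges with four distinct endpoints have two \emph{reconnections}, namely the other two matchings of these endpoints.
If the edges belong to a tour, then exactly one reconnection gives a tour. This is the 2-swap of the pair.

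\begin{lemma}\label{lem:basic}
(a) If two non-collinear edges cross at an interior point of both, then both reconnections are shorter.
(b) If $2|xx'|<\Delta(x,yz)$, then both reconnections of $xx'$ and $yz$ are longer.
\end{lemma}
\begin{proof}
For (a), apply the strict triangle inequality twice at the crossing point.
In (b), each reconnection has length at least $|yx|+|xz|-|xx'|>|yz|+|xx'|$.
\end{proof}

\subsection{Wires and links}

A \emph{wire} is a simple polygonal arc with flat corners, meaning that $\|u+u'\|>3/2$ for the unit directions $u,u'$ of consecutive pieces.
At the end, every wire will be replaced by a dense sequence of cities.
A \emph{link} is a segment joining two ends of wires. A single point with two links counts as a degenerate wire.
Each gadget has finitely many states, each of which specifies some links. A \emph{configuration} is a choice of a state for every gadget.
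Links may cross each other, but we maintain the following condition.
\begin{itemize}
\item[(A)] The wires are disjoint, and no link of any state meets a wire except at the endpoints of the link.
\end{itemize}
A pair of edges is \emph{inert} if each of its reconnections either is strictly longer or closes into a cycle a part that is contiguous in every configuration, such as a piece of a wire.
An inert pair never gives an improving swap, however the rest of the tour is connected.

\begin{lemma}\label{lem:wire}
If a wire is subdivided finely enough into edges of nearly equal length, then each of these edges is inert with every link and with every other edge of the wire.
\end{lemma}
\begin{proof}
Let the edges have lengths between $0.9\varepsilon$ and $\varepsilon$, with a subdivision point at every corner.
For small $\varepsilon$, non-consecutive subdivision points are more than $\varepsilon$ apart. This settles pairs within the wire.

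Let $yz$ be a link. Suppose $y$ is an end of the wire, and let $xx'$ be an edge on the straight piece at $y$, with $x\ne y$ between $y$ and $x'$.
The reconnection $\{yx,zx'\}$ closes a cycle, and $\{yx',zx\}$ adds $\Delta(x,yz)>0$ to the length. The same holds at $z$.
On the rest of the wire, $\Delta(\cdot,yz)$ has a positive lower bound by (A) and compactness, so Lemma~\ref{lem:basic}(b) applies.
\end{proof}

We build a level in finitely many steps. Each step moves existing points by an amount that is chosen after all earlier choices.
Hence (A) and all earlier strict inequalities survive, and we use this without further mention.
The few equations that we need are pointed out explicitly.

\section{The gadgets}

\subsection{Channels}\label{sec:channels}

A \emph{block} is a short straight wire that can be traversed in either direction between its predecessor and its successor.
The 2-swap of its two links reverses the block and nothing else. We call it a \emph{flip}.
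To \emph{open} a point $o$ in direction $f$ means to replace it by the block with ends $o\pm\varepsilon f$.
If the predecessor and the successor lie in directions $u$ and $v$ from $o$, then entering at $o+\varepsilon f$ instead of $o-\varepsilon f$ saves
\begin{equation}\label{eq:flip}
2\varepsilon\,(u^*-v^*)\cdot f+o(\varepsilon).
\end{equation}

A \emph{channel} is a sequence of blocks whose two orientations are given the values $0$ and $1$, such that each block \emph{follows} its predecessor.
This means that its flip shortens the tour if the two values differ and lengthens it otherwise.
The first block follows a \emph{source value}.
Suppose the source value changes only when all blocks agree with it.
Then each change arrives at the last block exactly once, and until it does there is an improving flip in the channel.

Put $e=(1,-1)$, $k_0=(1,-4)$, and $k_1=(-4,1)$. A direction $u$ is \emph{admissible} if
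\[
|u^*\cdot e|<k_0^*\cdot e\qquad\text{and}\qquad u^*\cdot k_i<3/2\quad(i=0,1).
\]
This condition is open. It holds on the closed positive quadrant, where the left-hand sides are at most $1$.
Indeed $k_0^*\cdot e>1$, as it is the $L_1$ norm of a dual unit vector with two nonzero coordinates.

\begin{lemma}\label{lem:channel}
Let a wire run from $o$ to $o'$.
Suppose the points that can be linked to $o$ have labels $0$ and $1$ such that, turning around $o$ from the direction of the wire, we meet all points with one label before all points with the other.
Suppose also that, up to reflections in the axes, the wire arrives at $o'$ in direction $(1,1)$ and all links leave $o'$ in admissible directions.

Then the wire can be replaced by a channel whose source value is the label of the currently linked point, so that (A) holds and every new pair of links is inert or a flip.
With value $i$, the last block is left at $o'+s_ie$. The sign of $s_1-s_0$ can be prescribed, and $s_0,s_1$ can be any sufficiently small numbers with this sign.
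Moreover, either one of the following can be arranged.
\begin{itemize}
\item[(i)] With value $1$, the first block is entered exactly at $o$.
\item[(ii)] If the wire leaves $o$ along a diagonal and the links at $o$ lie in or close to the opposite quadrant, then one point between the two groups may have the label \emph{hold}.
While this point is linked and the first two blocks agree, flipping the first block lengthens the tour.
\end{itemize}
\end{lemma}
\begin{proof}
Subdivide the wire by Lemma~\ref{lem:wire} at points $o=o_0,\dots,o_r=o'$, and regard the edges as links.
We open $o_0,\dots,o_{r-1}$ in this order.
At $o_j$, let $v$ be the direction to $o_{j+1}$. Let $\tau$ be a direction separating the two labels if $j=0$, and the direction to the midpoint of the previous block otherwise.
Open $o_j$ in a direction $f$ with $(\tau^*-v^*)\cdot f=0$.
By strict convexity of the dual circle, $(u^*-v^*)\cdot f$ has opposite signs on the two arcs of directions between $\tau$ and $v$.
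So the block follows its predecessor by~\eqref{eq:flip}.
Since $(\tau^*-v^*)\cdot\tau>0>(\tau^*-v^*)\cdot v$, the vector $f$ is parallel to neither $\tau$ nor $v$.
For $j=0$ we vary $\tau$ so that $f$ is parallel to no link at $o$. Thus (A) is preserved.

Inside the last straight piece, all blocks are parallel to $e$.
Each is entered on the side of the diagonal where its predecessor is left, and is left on the other side.
So the parity of the number of points on this piece lets us prescribe the sign of $s_1-s_0$.

Just before $o'$ we insert one more block, the \emph{lens}, with ends $o'+Rk_0$ and $o'+Rk_1$ for small $R>0$.
Its ends are mirror images in the diagonal and hence equally far from $o'$.
By Lemma~\ref{lem:basic}(a), each end of the previous block is closer to the end of the lens on its own side. So the lens follows its predecessor.
The short link from the lens to $o'$ is inert with all links that did not end at $o'$, by Lemma~\ref{lem:basic}(b).
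One new pair remains: the link entering the lens at $o'+Rk_i$, and the link leaving $o'$ in a direction $u$.
One of its reconnections closes a cycle. The other adds
\[
R\,\bigl((-1,-1)^*-u^*\bigr)\cdot k_i+o(R)>0,
\]
because $(-1,-1)^*\cdot k_i=3\cdot2^{1/p-1}>3/2$.
Finally, replace $o'$ by the last block. It follows the lens by~\eqref{eq:flip}, since $k_0^*\cdot e=-k_1^*\cdot e>|u^*\cdot e|$.

The sign in~\eqref{eq:flip} does not require the block to be centered. This gives the freedom in $s_0,s_1$, and also (i).

For (ii), let $\tau$ be the direction of the hold point. Then $(\tau^*-v^*)\cdot u>0$ for all link directions $u$ at $o$, so none of them is parallel to $f$.
For $u=\tau$, turning $f$ slightly gives~\eqref{eq:flip} either sign.
By continuity we can choose the first block so that its two orientations tie exactly at the hold point.
Let $\ell_{ij}$ be the length of the link between the first two blocks when they have values $i$ and $j$.
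The second block is centered at $o_1$. So opening it changes $\ell_{1j}-\ell_{0j}$ by amounts that are opposite for $j=0$ and $j=1$, to first order.
As it follows the first block, $\ell_{10}-\ell_{00}>\ell_{11}-\ell_{01}$ holds to first order.
Hence the tie is broken in favor of agreement.
\end{proof}

\subsection{Switches}\label{sec:switches}

A switch has four \emph{ports} $a,b,c,d$, at which wires are attached. It is built from a triangle $acd$, its \emph{frame}.
Up to scaling, translation, and reflection in the axes we use two frames, where $\gamma>0$ is fixed in Section~\ref{sec:pair}.
\begin{center}
\begin{tabular}{lcccc}
 & $a$ & $c$ & $d$ & direction of the $b$-wire\\\hline
standard frame & $(-1,\gamma)$ & $(0,0)$ & $(-1,0)$ & $(0,1)$\\
long frame & $(0,-1)$ & $(0,0)$ & at infinity in direction $(-1,0)$ & $(1,0)$
\end{tabular}
\end{center}
The angle at each finite corner lies in a closed quadrant, and the wire of that corner leaves along the diagonal of the opposite quadrant.
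Let $m$ be the interior point of the side $ad$ with
\[
|am|+|dc|=|dm|+|ac|.
\]
Initially the links are $\{am,dc\}$ or $\{dm,ac\}$. There is a straight wire from $m$ to $c$, and the $b$-wire also starts at $c$. This is a temporary exception to (A).

The port $a$ is always the end of a channel. When we choose the last block of this channel, we also \emph{open the corner} $c$.
Let $A$ and $D$ be the unit vectors from $c$ towards $a$ and $d$, and write $[s,t]=c+\eta(sA+tD)$. Put
\[
w=[2-4\delta,\ \delta],\qquad w'=[2,\ -\delta],\qquad z=[2+\delta,\ 1+\delta],\qquad z'=[2-\delta,\ 1-\delta].
\]
Replace the wire $mc$ by the straight wires $mz$ and $z'w$, and let the $b$-wire start at $w'$.
The two ends $a^0,a^1$ of the block at $a$ will lie within distance $O(\eta)$ of $a$. We keep writing $a$ for the end in use.
The switch has six states. The last two columns of the table are explained below.
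\begin{center}
\begin{tabular}{lllcc}
state & links & paths & label at $b$ & label at $c$ or $d$\\\hline
\off & $am,\ dc,\ ww',\ zz'$ & straight & 0 & input at the other port\\
\rise & $dm,\ ac,\ ww',\ zz'$ & crossed & 0 & 1\\
\on & $dm,\ aw',\ wc,\ zz'$ & straight & 1 & 1\\
\fall1 & $am,\ dw',\ wc,\ zz'$ & crossed & 1 & 1\\
\fall2 & $am,\ dz',\ wc,\ zw'$ & straight & 1 & 1\\
\fall3 & $am,\ dz',\ zc,\ ww'$ & crossed & 0 & 1
\end{tabular}
\end{center}
In a \emph{straight} state the switch consists of an $a$--$b$ path and a $c$--$d$ path.
In a \emph{crossed} state it consists of an $a$--$c$ path and a $b$--$d$ path.
The states \off{} and \on{} are \emph{stable}.
The \emph{main move} exchanges $a$ and $d$ in the first two links. In particular, it leads from \off{} to \rise{} and from \on{} to \fall1.
The \emph{automatic moves} are
\[
\rise\to\on,\qquad \fall1\to\fall2\to\fall3\to\off,\qquad \fall1\to\off.
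\]

\begin{lemma}\label{lem:switch}
If $\delta$ and then $\eta$ are small enough, then (A) holds and all automatic moves decrease the length.
The first two links of a state have the main move as one reconnection, and their other reconnection is longer.
Every other pair of links of a state is inert, unless the state is unstable and one reconnection of the pair is an automatic move or the reverse of one.
\end{lemma}
\begin{proof}
As $\eta\to0$, the other reconnection of the first two links tends to $\{ad,mc\}$. It adds $\Delta(m,dc)$ or $\Delta(m,ac)$, and both are positive.
The last two links shrink to $c$. By Lemma~\ref{lem:basic}(b) they are inert with the first link and with all links outside the switch.

For pairs among the last three links we rescale by $1/\eta$, so that $a$ and $d$ are at infinity.
The coordinates show that (A) holds. For this, note that the wire $z'w$ lies in $\{s<2,\ t>0\}$ and strictly on one side of the line $cz$, that the wire at $z$ stays in $\{s>2,\ t>1\}$, and that the $b$-wire stays in $\{t<0\}$.
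They also show that $ac$ crosses $ww'$, that $dw'$ crosses $zz'$, and that $dz'$ crosses $zc$.
So $\rise\to\on$, $\fall1\to\fall2$, and $\fall3\to\off$ decrease the length by Lemma~\ref{lem:basic}(a).

Let $W=[2,0]$ and $Z=[2,1]$. As $\delta\to0$, the moves $\fall1\to\off$ and $\fall2\to\fall3$ save $\Delta(W,dc)>0$ and $\Delta(W,Zc)>0$ in the limit.
Every pair that contains $ww'$ or $zz'$ and is not one of the crossings above is inert by Lemma~\ref{lem:basic}(b).
The pair $\{dz',zw'\}$ in \fall2 has the reverse of an automatic move as a reconnection. Two pairs remain.

The pair $\{dz',wc\}$ in \fall2 either closes the wire $z'w$ into a cycle or adds $\Delta(Z,Wc)>0$ in the limit.
The pair $\{aw',wc\}$ in \on{} is reconnected either to \rise, which is longer, or to $\{aw,w'c\}$. The latter adds
\[
2A^*\cdot(w'-w)+o(\delta)=4\delta\,(2-A^*\cdot D)+o(\delta)>0.\qedhere
\]
\end{proof}

\paragraph{Inputs.}
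Replacing $\{am,dx\}$ by $\{dm,ax\}$ saves
\[
\Gamma(x)=|am|+|dx|-|dm|-|ax|.
\]
We have $\Gamma([s,t])-\Gamma(c)=\eta\bigl((1-D^*\cdot A)s-(1-A^*\cdot D)t\bigr)+o(\eta)$, and therefore
\begin{equation}\label{eq:gamma}
\Gamma(c)<\Gamma(w')\qquad\text{and}\qquad\Gamma(z')<\Gamma(w').
\end{equation}
The function $u^*\cdot e$ is strictly monotone on the positive quadrant.
Hence $\Gamma(c)$ has a nonzero derivative when a corner of the frame moves along the last block of a channel ending there.
So we can choose $a^0$ and $a^1$ within distance $O(\eta)$ of $a$ to obtain any of three kinds of switches.
\begin{center}
\begin{tabular}{lccc}
kind & at $a^1$ & at $a^0$ & guard\\\hline
plain switch & $\Gamma(c)=\eta$ & $\Gamma(w')=-\eta$ & none\\
gate & $\Gamma(c)=0$ & $\Gamma(w')=-\eta$ & $c$\\
sensor & $\Gamma(c)=0$ & $\Gamma(w')=0$ & $d$
\end{tabular}
\end{center}
We write $a=i$ if $a^i$ is in use.
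A second channel may end at $c$ or $d$, and one always ends at the guard. It is built later, with its last block centered at the port.
This input has value $1$ if the end in use lies on the same side of the line $cd$ as $a$. Compared with the center, value $1$ increases $\Gamma$ and value $0$ decreases it.

\paragraph{Outputs.}
Channels may start at $b$ and at one of $c,d$, with the labels given in the table of states.
In state \off{} the label at $d$ is the input at $c$, and vice versa; it is $0$ if there is no such input.
That input is built first.
The labels are ordered as Lemma~\ref{lem:channel} requires.
Around $w'$, the point $w$ comes before $d,z,a$.
Around $d$, the two positions of $c$ come in the order $0,1$ and before $z',w',m$.
Around $c$, the two positions of $d$ come in the order $0,1$ and before $z,w,a$.
At the port $b$ of a sensor we use option~(i), which preserves the equation $\Gamma(w')=0$.

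A stable switch is \emph{triggered} in the following two cases.
\begin{itemize}
\item It is \off, $a=1$, and its guard, if any, has value $1$.
\item It is \on, $a=0$, and, if it is a sensor, its guard has value $0$.
\end{itemize}
The choice of $a^0,a^1$ and~\eqref{eq:gamma} give the following lemma.

\begin{lemma}\label{lem:main-move}
The main move of a stable switch decreases the length if the switch is triggered, and increases it otherwise.
In an unstable state it increases the length, as long as the input conditions that triggered the switch still hold.
For a sensor with $a=0$ in state \on{} or \fall1, we assume here that the first block at $b$ has value $1$.
\end{lemma}

\subsection{Two sensors with a common guard}\label{sec:pair}

We need two sensors $S_1,S_2$ that read the same block.
The sensor $S_1$ has the standard frame. Instead of one $c$-wire, three wires leave its corner $c$, in the directions $(1,1)$, $(1,0)$, and $(1,-1)$.
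They become the $c$-, $b$-, and $a$-wire of a tiny sensor $S_2$ with the long frame, whose point $m$ is placed at this corner.
The link of $S_1$ at $c$ and the link of $S_2$ at $d$ are one and the same link.
So the $c$--$d$ paths of the two sensors lie in series, and the six outer ports have the cyclic order
\begin{equation}\label{eq:order}
S_1.d,\quad S_1.a,\quad S_1.b,\quad S_2.c,\quad S_2.b,\quad S_2.a.
\end{equation}
Let $\beta$ be the input at $S_1.d$. We say that $S_1$ is \emph{at home} if it is \off{} with $a=0$, and that $S_2$ is at home if it is \on{} with $a=1$.

\begin{lemma}\label{lem:pair}
If $\gamma$ is small enough, then after opening the corner of $S_1$ we can build $S_2$ and the channel into $S_2.a$ so that the following holds.
While one sensor is at home, all pairs of its links are inert, and Lemmas~\ref{lem:switch} and~\ref{lem:main-move} hold for the other.
The guard of $S_2$ has value $1-\beta$. All other new pairs of links are inert or flips.
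\end{lemma}
\begin{proof}
The shape of $S_2$ has to be fixed before $\gamma$, and its size afterwards. So we first build a model of $S_2$ whose input channel can be scaled.

In the long frame, consider the points $y(r)=a+re$ with $r\ge1$.
This ray meets no link and is not parallel to the unbounded ones.
Hence there is $\mu>0$ such that $y(r)$ has detour at least $\mu r$ from every link, even if the direction to $d$ is turned slightly. Cutting a link short cannot decrease a detour.
Choose $q>1$ with $4(q-1)\|e\|<\mu$, and join consecutive points $y_j=y(q^j)$, $j\ge0$, by links.
Subdivide the segment from $y_0$ to $a$ by Lemma~\ref{lem:wire}.
The link $y_jy_{j+1}$ is inert with the links of the frame by Lemma~\ref{lem:basic}(b).
It is inert with each non-adjacent link closer to $a$ on the ray, since both reconnections add twice the gap.
All these inequalities have slack $\Omega(q^j)$.

Now replace each $y_j$ by the block with ends $y_j\pm h_j(1,1)$, where $h_j=\kappa q^{3j/4}$. For small $\kappa$ the inequalities survive.
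Let $\sigma_j$ be the extra length of the link between blocks $j$ and $j+1$ when it crosses the ray. From
\[
\|\ell e+h(1,1)\|=2^{1/p}\,\ell\,\Bigl(1+\tfrac{p-1}{2}\,h^2/\ell^2+O(h^4/\ell^4)\Bigr)
\]
we get $\sigma_j=K\kappa^2q^{j/2}(1+O(\kappa^2))$ uniformly in $j$, for a constant $K>0$.
So $\sigma_j$ increases with $j$ for small $\kappa$, and block $j$ follows block $j+1$.
Complete the channel from $y_0$ to $a$ as in Lemma~\ref{lem:channel}, and open the corner.
When the model is at home, all pairs of its links are inert with strict inequalities.
We fix $\gamma$ so small that this, (A), and the properties of the channel persist when the direction to $d$ ranges from $(-1,0)$ to $(-1,\gamma)$.

We return to the corner $c$ of $S_1$. Choose $r_0$ so small that every link within distance $2r_0\|e\|$ of $c$ is inert with all existing links not ending at $c$.
Cut the $a$-wire of $S_2$ at $y=c+r_0e$. Subdivide the remaining wire and open its points before $y$ as in Lemma~\ref{lem:channel}.
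We make the subdivision so fine that its links are inert with all segments from $c+r_0q^{-j}e$ to $c+r_0q^{-j-1}e$.
This is possible by Lemma~\ref{lem:wire} for $j=0$ and by Lemma~\ref{lem:basic}(b), uniformly, for $j\ge1$.

Insert the model up to block $N$, scaled by $\rho=r_0q^{-N}$.
As $N\to\infty$, block $N$ tends to the point $y$, since its size is proportional to $\rho h_N=r_0\kappa q^{-N/4}$.
By~\eqref{eq:flip} it follows its predecessor for large $N$, which completes the channel.
Seen from the model, the points $d,a,w,z$ of $S_1$ recede to infinity in the directions allowed above.
We restore the two equations of $S_2$ for the actual point $d$ by moving its points $a^0,a^1$ by $o(\rho)$.

If $S_2$ is at home, then the common link ends exactly at the corner $c$ of $S_1$, so $S_1$ is unaffected.
In the other states of $S_2$ this end moves by $O(\rho)$, which preserves the strict inequalities of $S_1$ at home.
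Finally, the point $m$ of $S_1$ lies above the line from $d$ to the corner of $S_1$, whereas the point $m$ of $S_2$ lies below the lines from $d$ to the points $c,w'$ of $S_2$.
So moving $d$ along its block changes the two functions $\Gamma$ with opposite signs.
\end{proof}

\section{The construction}\label{sec:construction}

\subsection{A level}\label{sec:level}

A level has twelve switches: $F$, $J$, and two \emph{branches} $P_i,M_i,O_i,S_i,Q_i$ for $i=1,2$.
Here $M_1,M_2,J$ are gates, $S_1,S_2$ are the sensors of Lemma~\ref{lem:pair}, and the others are plain.
Write $G$ for the passage through a straight switch $G$ from $a$ to $b$, and $\bar G$ for the passage from $c$ to $d$. The level is the path
\begin{equation}\label{eq:word}
\text{in},\ F,\ B_1,\ J,\ \bar S_2,\ \bar S_1,\ \star,\ \bar O_1,\ \bar O_2,\ \bar F,\ B_2,\ \bar J,\ \text{out},
\end{equation}
where $B_i=P_i,M_i,\bar P_i,O_i,S_i,Q_i,\bar M_i,\bar Q_i$ and $\star$ marks the place of the next level.
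Consecutive passages, other than $\bar S_2,\bar S_1$, are joined by wires.
The wires from $J.b$ to $S_2.c$ and from $O_2.d$ to $F.c$ stay wires.
The others become the following channels, where $\nto$ means that the value is negated.
\begin{enumerate}
\item $\text{in}\to F.a$, \ $F.b\nto P_1.a$, \ $F.d\to P_2.a$.
\item In branch 1 and then in branch 2:
\begin{gather*}
P.b\nto M.a,\quad M.b\to P.c,\quad P.d\nto O.a,\quad O.b\to S.a,\\
S.b\to Q.a,\quad Q.b\to M.c,\quad M.d\nto Q.c.
\end{gather*}
In branch 2, the channels into $S.a$ and out of $S.b$ are both negated.
\item $Q_1.d\nto J.a$, \ $Q_2.d\to J.c$, \ $J.d\to\text{out}$.
\item $O_2.c\to O_1.d$, \ $O_1.c\to\text{input of }\star$, \ $\text{output of }\star\to S_1.d$.
\end{enumerate}
At $J.d$ we use option (ii) of Lemma~\ref{lem:channel}: if $J$ is \off{} and $J.c=1$, the label is \emph{hold}.

Two switches are \emph{neighbors} if their passages alternate in~\eqref{eq:word}. The neighbors are as follows.
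\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$F$: & $J,O_2,S_2$ & $O_1,S_1$: & $M_1,J,S_2$\\
$J$: & $F,O_1,S_1$ & $O_2$: & $M_2,F$\\
$M_i$: & $P_i,O_i,S_i,Q_i$ & $S_2$: & $M_2,F,O_1,S_1$\\
$P_i,Q_i$: & $M_i$
\end{tabular}
\end{center}

\subsection{Drawing and nesting the levels}\label{sec:nest}

Draw~\eqref{eq:word} along a line and join the two passages of each switch by a semicircle.
Put the semicircles of $F,P_1,O_1,S_1,Q_1,M_2$ above the line and the other six below.
Neighbors are on different sides, so no two semicircles cross.
Contract each semicircle, and also the piece of the line between $\bar S_2$ and $\bar S_1$.
In the resulting plane graph, the ports at each vertex have the cyclic order $a,b,c,d$ or~\eqref{eq:order}, up to reversal.
So we can replace the vertices by small standard frames or their mirror images, and the edges by disjoint wires with the prescribed directions at the ports.

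We place ``in'' at $(-1,-1)$, ``out'' at $(1,1)$, and everything else in the open square $(-1,1)^2$. The wires at these two points run along the diagonal.
We add two \emph{outer links} to infinity. The one at ``in'' has direction $k_i$, where $i$ is the \emph{input} of the level. The one at ``out'' has direction $(1,1)$.
They form an inert pair, since one reconnection closes the level into a cycle and the other adds $2((1,1)^*-k_i^*)\cdot(1,1)>0$.
If the frames are small enough, their links are inert with the outer links and with the links of other frames, by Lemma~\ref{lem:basic}(b).

We now build the channels in the order listed, and open the corner of each switch together with the channel into its port $a$.
In this order, every corner and every input is in place before a channel that depends on it.
The last block at ``out'' is centered. The \emph{output} of the level is $1$ if this block is left on the side of $+e$.

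The last two channels are made from the single wire from $O_1.c$ to $S_1.d$. We draw it with an inner straight piece in direction $(1,1)$ and let $g$ be a subdivision point inside that piece.
We proceed as in Lemma~\ref{lem:channel} and also insert a lens before $g$.
Instead of opening $g$, we replace it by the image of the level under $x\mapsto g+\lambda x$.
As $\lambda\to0$, the two links at $g$ become the outer links of this copy, so the lens supplies its input.
By Lemma~\ref{lem:basic}(b), all other links of the level are inert with every link in the square $g+\lambda[-1,1]^2$.
We fix $\lambda$ small enough for these statements.
Then we complete the channel after $g$, whose first block follows the output block of the copy.
We do this in all copies simultaneously. Each step has to respect only finitely many strict inequalities, which concern two consecutive levels or the squares.
Hence all choices are independent of $n$.

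Use the levels $0,\dots,n-1$, where level $j$ is scaled by $\lambda^j$.
Of level $n$ we keep only the output block. By~\eqref{eq:flip} it follows the lens before it, so its output follows its input.
Finally, end the outer links of level $0$ at two distant points, in the directions $k_1$ and $(1,1)$, and join these points by a wire around everything else.
Thus level $0$ has the constant input $1$.

It remains to place the cities.
A wire of level $j$ has distance $\Omega(\lambda^j)$ from all other wires. Apart from a straight piece at a common endpoint, it has detour $\Omega(\lambda^j)$ from every link.
For objects in the same or in consecutive levels this follows from (A), as there are finitely many cases up to scaling.
Otherwise the smaller object lies in one of the nested squares, and that square is far from the larger object.
So there is a constant $\varepsilon>0$ such that Lemma~\ref{lem:wire} applies to all wires of level $j$ with edges of length about $\varepsilon\lambda^j$, and edges of different wires are inert as well.
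The subdivision points are our cities. There are $O(n)$ of them, and no improving 2-swap of a configuration removes an edge of a wire.

\subsection{The improving swaps}

A configuration is \emph{regular} if it satisfies the following conditions.
\begin{itemize}
\item[(R1)] No two unstable switches are neighbors.
\item[(R2)] The assumptions of Lemma~\ref{lem:main-move} hold for every switch.
\item[(R3)] In every level, at least one sensor is at home.
\end{itemize}
Switches of different levels are never neighbors, as each level is a contiguous part of the previous one.

\begin{lemma}\label{lem:moves}
A regular configuration is a tour. Its improving 2-swaps are exactly the improving flips in channels, the automatic moves, and the main moves of triggered switches with an even number of crossed neighbors.
\end{lemma}
\begin{proof}
If all switches are straight, we have the tour given by~\eqref{eq:word}.
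Making one switch crossed reverses the interval between its two passages.
For switches that are pairwise not neighbors, these intervals are nested or disjoint, so making all of them crossed again gives a tour.
In it, a passage is reversed once for each interval that contains it.
Hence the two passages of a straight switch have their original relative direction if and only if the switch has an even number of crossed neighbors.
Exactly in this case does making it crossed give a tour.

An unstable switch has no crossed neighbor by (R1). So each of its six states gives a tour.
Its automatic moves and their reverses are therefore 2-swaps, and the other reconnections of the same pairs are not.
Lemmas~\ref{lem:switch}, \ref{lem:main-move}, and~\ref{lem:pair} now determine the improving swaps within a switch.
All other pairs of edges are flips or inert by construction.
\end{proof}

In particular, a triggered switch with exactly one crossed neighbor has to wait until that neighbor has moved.

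\section{The all-exp property}\label{sec:proof}

\subsection{Initial tour}

A branch is \emph{idle} or \emph{done} if $O$ and $Q$ are \off, $S$ is at home, and $P,M$ are as follows.
\begin{center}
\begin{tabular}{lccccc}
 & $P$ & $M$ & $P.a$ & $Q.d$ & a change to $0$ may still be traveling in\\\hline
idle & \on & \off & 1 & 1 & $M.b\to P.c$\\
done & \off & \on & 0 & 0 & $Q.b\to M.c$
\end{tabular}
\end{center}
The traveling change triggers nothing and alters no label when it arrives.

A level is \emph{ready with value $0$} if $F$ and $J$ are \off, branch 1 is idle, and branch 2 is done.
It is \emph{ready with value $1$} if $F$ is \on, $J$ is in state \rise{} or \on, branch 1 is done, and branch 2 is idle.
In both cases we also require that the next level is ready with value $0$, that the input channel carries the stated value, and that all other channels agree with their sources, up to the exceptions in the table.
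The single block of level $n$ is ready with its current value.

A level that is ready with value $x$ has output $x$ and no triggered switch. It stays ready as long as its input is $x$.
In the initial tour, level $0$ is ready with value $0$, and no change is traveling. Its input is $1$.

\subsection{Each level doubles the number of changes}

\begin{lemma}\label{lem:double}
Let level $j<n$ be ready with value $x$. Suppose that its input becomes $1-x$ and stays so until the output changes, and that the earlier levels satisfy (R1)--(R3).
Then the following holds for every sequence of improving 2-swaps.
The levels from $j$ on satisfy (R1)--(R3), and they contain an improving swap as long as the output is $x$.
When the output changes, level $j$ is ready with value $1-x$, and the input of level $j+1$ has changed exactly twice.
\end{lemma}
\begin{proof}
We use induction from the inside.
All we need from level $j+1$ is that it answers a change of its input by the same change of its output, and hence of $\beta$, and is then ready again. This is clear for level $n$.
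We follow the moves allowed by Lemma~\ref{lem:moves}.
A switch \emph{rises} if it goes from \off{} to \on, and \emph{falls} if it goes back.
Recall from the table of states that the label at $b$ becomes $1$ only in \on, and becomes $0$ only in \fall3 or \off. The label at $c$ or $d$ becomes $0$ only in \off.

\medskip\noindent\emph{The run of a branch.}
Let the branch be idle, and let $P.a$ become $0$.
Assume that in the other branch $O$ stays \off{} and $S$ stays at home, and that all neighbors outside the branch stay stable.
\begin{enumerate}
\item $P$ falls; its only neighbor $M$ is \off. The change at $P.b$ makes $M.a=1$, but $M$ is not triggered, because $M.c=0$.
Once $P$ is \off{} and $P.c=0$, we get $P.d=0$ and then $O.a=1$.
\item $O$ rises. The value $O.c=1$ travels to the next level, in branch 2 by way of $O_1$. By induction, $\beta$ becomes $1$.
Once $O$ is \on, $S.a$ changes.
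\item When both have happened, $S$ is triggered and moves, which makes $Q.a=1$.
By then $S$ is \on{} in branch 1, and in state \fall3 or \off{} in branch 2.
\item $Q$ rises. Once it is \on, we get $M.c=1$, hence $M.d=1$, and later $Q.c=0$.
\item When $M.a=M.c=1$, the gate $M$ is triggered. Its neighbors $P,O,Q$ are stable, and $S$ is stable or in the crossed state \fall3.
So $M$ waits until $S$ is stable, and then rises.
Once it is \on, we get $P.c=1$, $P.d=1$, and $O.a=0$.
\item $O$ falls, and the change at $O.b$ restores $S.a$.
Once $O$ is \off, the input of the next level returns to $0$. By induction, so does $\beta$.
\item When both have happened, $S$ moves back, which makes $Q.a=0$.
By then $S$ is in state \fall3 or \off{} in branch 1, and \on{} in branch 2.
\item $Q$ falls. Once it is \off{} and $Q.c=0$, we get $Q.d=0$.
\end{enumerate}
The gate $M$ is the only neighbor of $P,O,S,Q$ within the branch, and it is stable whenever one of them moves.
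At the end the branch is done, except that $S_1$ may still be in state \fall3.
The input of the next level has changed twice.

\medskip\noindent\emph{The reset of a branch.}
Let the branch be done, and let $P.a$ become $1$.
Then $P$ rises while $M$ is \on, and $P.d$ stays $1$.
Once $P$ is \on, we get $M.a=0$, and $M$ falls while all its neighbors are stable.
Once $M$ is \off{} and $M.c=0$, we get $M.d=0$, $Q.c=1$, and $Q.d=1$.
The branch is now idle. Only $P$ and $M$ have moved, and they have no neighbors outside the branch.

\medskip\noindent\emph{Case $x=0$.}
The switch $F$ is triggered. Its neighbors are stable, so it rises.
The value $F.d=1$ starts the reset of branch 2.
Once $F$ is \on, the value $F.b=1$ starts the run of branch 1.
The gate $J$ is triggered only when $Q_1.d=0$ and $Q_2.d=1$, that is, after both have ended.
So the assumptions of the run hold, and the hold label keeps the output at $0$.
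When $J$ is triggered, $F$ and $O_1$ are stable, and $S_1$ is in state \fall3 or \off.
So $J$ waits until $S_1$ is \off, and then makes its main move.
The output becomes $1$, and the level is ready with value $1$.

\medskip\noindent\emph{Case $x=1$.}
The switch $F$ is triggered. Its neighbors $O_2,S_2$ are stable, and $J$ is in the crossed state \rise{} or \on.
So $F$ waits until $J$ is \on, and then falls.
The value $F.b=0$ starts the reset of branch 1, which ends with $J.a=0$.
At that time $F$ is in state \fall3 or \off, and $O_1,S_1$ are \off. So $J$ waits until $F$ is \off, and then falls.
Independently, once $F$ is \off, the value $F.d=0$ starts the run of branch 2.
Its outside neighbors $F,O_1,S_1$ stay \off. The run ends with $J.c=0$.
Because of the hold label, the output becomes $0$ only after $J$ is \off{} and $J.c=0$.
The level is then ready with value $0$.

\medskip
In both cases each change in a channel is awaited by a later step before the source changes again, so the channels behave as described.
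For the two changes that may stay on their way, this step is step~1 of the next run and the end of the next reset, respectively.
In particular, the value $1$ at the port $b$ of a sensor has passed through its channel before $a$ becomes $0$.
The description also shows that every switch has become stable before an input condition that triggered it is withdrawn. This gives (R2).
We have checked (R1) at every main move, and (R3) holds because only one branch runs.
Finally, each waiting step waits for a flip, an automatic move, or the next level. So an improving swap exists until the output changes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Consider any run of 2-Opt from the initial tour.
By Lemma~\ref{lem:double} it cannot stop before the output of level $0$ has changed.
By the same lemma, level $j$ has by then answered $2^j$ changes of its input.
So the block of level $n$ is flipped $2^n$ times.

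All tours in the run are regular configurations.
For each of their 2-swaps, we determined the sign of the change in length by a strict inequality.
As in Section~\ref{sec:nest}, this inequality is either one of finitely many up to scaling, or concerns edges separated by one of the nested squares.
Hence each such swap changes the length by at least $\nu\lambda^n$ in absolute value, and distinct cities are at least $\nu\lambda^n$ apart, for a constant $\nu>0$.

Scale the instance by $100/(\nu\lambda^n)$ and round the coordinates to the nearest integers. They then have $O(n)$ bits.
Every distance changes by at most $2$, or by at most $3$ if it is also rounded. So the effect of a swap changes by at most $12$ and keeps its sign.
The runs from the initial tour are therefore the same as before. \qed

\section{Conclusion}

No pivot rule makes 2-Opt polynomial for points in the Euclidean plane, or in any $L_p$ plane with $1<p<\infty$.
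For $N$ cities our lower bound is $2^{\Omega(N)}$. We made no attempt to optimize the constant in the exponent, which is very small.

Two questions are not settled by our proof.
It uses that the norm is smooth and strictly convex, so it does not cover $p=1$ and $p=\infty$, for which the is-exp property is known~\cite{ERV}.
It also controls only the tours that can be reached from the initial tour.
Showing that it is PLS-hard to find a 2-optimal tour in the plane would require control of all local optima.

\end{document}
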